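\documentclass[12pt,leqno]{article}
\usepackage{amsmath,amssymb}
\newcommand{\C}{\mathbb{C}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\rk}{\operatorname{rk}}
\newcommand{\Tr}{\operatorname{Tr}}
\newcommand{\im}{\operatorname{Im}}
\newcommand{\hd}[1]{\par\medskip\noindent{\bf #1}\ }
\newcommand{\fin}{\hfill$\diamond$\par}

\title{\large HOW MUCH FREE ENTROPY A POLYNOMIAL CAN LOSE}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}
\maketitle

{\small
\noindent{\bf Abstract.} Let $X$ be a self-adjoint $n$-tuple and $P$ a non-constant self-adjoint noncommutative polynomial. Charlesworth and Shlyakhtenko conjectured that $P(X)$ has finite free entropy when $X$ has finite non-microstates free entropy. We prove this up to a polynomial density, so that the law of $P(X)$ charges no polar set. The density vanishes only at finitely many critical values of $P$, where we do not decide the conjecture. For free entropy dimension no restriction is needed: we prove $1-\delta(P(X))\leq C_P\,(n-\delta^*(X))$ for all $X$. We also obtain a quantitative Atiyah property for linear pencils, with the best constant.

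\medskip
{\it \noindent Contents

I. Defect and entropy

\hspace{.5cm} 1. Relations and independent subspaces

\hspace{.5cm} 2. The kernel of a pencil

\hspace{.5cm} 3. The dimension of a polynomial

\hspace{.5cm} 4. Critical values

\hspace{.5cm} 5. The entropy of a polynomial

II. Examples

\hspace{.5cm} 1. Free variables and sharpness

\hspace{.5cm} 2. Homogeneous polynomials

\hspace{.5cm} 3. Polynomials without critical value

\hspace{.5cm} 4. Hermitian pencils

III. Closing comments}}

\bigskip
\noindent{\Large\sf I. Defect and entropy.}

\medskip
Let $X=(X_1,\ldots,X_n)$ be self-adjoint operators of norm at most $\varrho$, generating a von Neumann algebra $M$ with a faithful normal tracial state $\tau$. We put $\cR=\C\langle x_1,\ldots,x_n\rangle$ and write $\cR_{<d}$ for the polynomials of degree less than $d$. The difference quotient $\partial_j$ sends a word to the sum of $u\otimes w$ over its factorizations $ux_jw$.

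We perturb $X$ into $X(t)=X+\sqrt t\,S$, where $S$ is a standard semicircular system free from $X$. Let $E_t$ be the conditional expectation onto $W^*(X(t))$. By Voiculescu [14], the elements $\xi_j(t)=t^{-1/2}E_t[S_j]$ are the conjugate variables of $X(t)$:
\begin{equation}\label{conj}
\tau\big(\xi_j(t)F(X(t))\big)=(\tau\otimes\tau)\big(\partial_jF(X(t))\big)\qquad\forall F\in\cR .
\end{equation}
The Fisher information $\Phi(t)=\sum_j\|\xi_j(t)\|_2^2$ satisfies $n/(\varrho^2+t)\leq\Phi(t)\leq n/t$, and one defines
$$\chi^*(X)=\frac12\int_0^\infty\Big(\frac n{1+t}-\Phi(t)\Big)dt+\frac n2\log 2\pi e,\qquad
\delta^\star(X)=n-\liminf_{t\to0}t\Phi(t).$$
The microstates dimensions $\delta_0,\delta$, the non-microstates dimensions $\delta^*,\delta^\star$ and the invariant $\Delta$ of Connes and Shlyakhtenko are ordered ([7] \S4, using [3]):
\begin{equation}\label{chain}
\delta_0(X)\leq\delta(X)\leq\delta^*(X)\leq\delta^\star(X)\leq\Delta(X)\leq n .
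\end{equation}
A single variable with law $\mu$ has finite entropy exactly when $\mu$ has finite logarithmic energy, and its dimension is $\delta=1-\sum_\lambda\mu(\{\lambda\})^2$ (cf. [13], [14]).

\hd{Comment.} The question is what $P(X)$ inherits from $X$. Shlyakhtenko and Skoufranis [12] proved that its law has no atom when the $X_j$ are free and without atoms. Charlesworth and Shlyakhtenko [5] and Mai, Speicher and Weber [9] obtained the same conclusion from maximal free entropy dimension. Mai, Speicher and Yin [10] showed that $\Delta(X)=n$ holds exactly when every full matrix over $\cR$ has trivial kernel at $X$. Theorems 1 and 2 below are inequalities valid for every value of $\Delta(X)$, which give back the vanishing of these kernels when $\Delta(X)=n$.

It is conjectured in [5] that $\chi^*(X)>-\infty$ implies that $P(X)$ has finite entropy. The closest result known to us is that of Banna and Mai [2], who assume that $X$ has finite Fisher information, so that $\Phi$ is bounded. Theorem 3 uses only the hypothesis of the conjecture, which is the integrability of $\Phi$ at zero.

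\hd{I.1. Relations and independent subspaces.}

The product of $M\otimes M^{op}$ is $(a\otimes b)(a'\otimes b')=aa'\otimes b'b$, and for $P\in\cR$ we have
\begin{equation}\label{tele}
\sum_j\partial_jP(X)\,(X_j\otimes1-1\otimes X_j)=P(X)\otimes1-1\otimes P(X).
\end{equation}
We call {\it relation} a row $T=(T_1,\ldots,T_n)$ with entries in the {\it algebraic} tensor product such that
$$\sum_jT_j\,(X_j\otimes1-1\otimes X_j)=0 .$$
Let $\Pi\in M_n(M\bar\otimes M^{op})$ be the smallest projection with $T\Pi=T$ for all relations. The number $D=(\Tr\otimes\tau\otimes\tau)(\Pi)$ will be called {\it the defect} of $X$.

By definition, $n-\Delta(X)$ is the dimension of the Hilbert--Schmidt closure of the tuples of finite rank operators on $L^2(M)$ with $\sum_j[T_j,JX_jJ]=0$. Relations are such tuples when $a\otimes b$ is identified with $\zeta\mapsto a\,\tau(b\zeta)$. Hence
\begin{equation}\label{defect}
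D\leq n-\Delta(X)\leq\liminf_{t\to0}t\Phi(t).
\end{equation}

We embed $M$ in a II$_1$ factor $\cM$, for instance $M*L(\mathbb F_2)$, and denote by $\cU$ the algebra of operators affiliated with $\cM$. A {\it subspace} of $\cU^k$ will be a right submodule $E=p_E\,\cU^k$, where $p_E\in M_k(\cM)$ is a projection. Its dimension is $(\Tr\otimes\tau)(p_E)$. Sums, intersections, images and kernels of matrices are again subspaces, every subspace has a complement, and dimension is additive (cf. [8] chap. 8). The rank $\rk$ of a matrix is the dimension of its image. The same applies to $\cM\bar\otimes\cM^{op}$. From now on relations may have their entries in $\cM\otimes\cM^{op}$.

\hd{Lemma 1.} {\it A matrix whose rows are relations has rank at most $D$.}

\hd{Proof.} Let $T$ be a relation, $y\in\cM\otimes\cM^{op}$, and let $\mathbb E$ be the conditional expectation onto $M\bar\otimes M^{op}$. Then $\mathbb E[yT]$ is a relation over $M$, so $\mathbb E[yT(1-\Pi)]=0$. Since $y$ is arbitrary, $T=T\Pi$.\fin

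\medskip
The next lemma is a continuous version of Amitsur's lemma on locally linearly dependent operators [1]. We deduce it from Popa's local quantization principle ([11] appendix A.1): {\it given $\varepsilon>0$ and finitely many elements $y$ of a} II$_1$ {\it factor with trace $\tau$, there is a projection $e\neq0$ with $\|eye-\tau(y)e\|_2\leq\varepsilon\|e\|_2$ for all of them.}

\hd{Lemma 2.} {\it Let $a_1,\ldots,a_k$, $k\geq1$, be rows of length $m$ over $\cM$, and let $E\subset\cU^m$ and $W\subset\cU$ be subspaces. There is a subspace $F\subset E$ such that

(i) the map $(\zeta_i)\mapsto\sum_ia_i\zeta_i$ from $F^k$ to $\cU/W$ is injective,

(ii) $(\sum_i\gamma_ia_i)E\subset W+\sum_ia_iF$ for some non-zero $\gamma\in\C^k$.}

\hd{Proof.} Property (i) says that the row $((1-p_W)a_ip_F)_i$ has rank $k\dim F$. It passes to suprema of increasing families of projections, so we may take $F$ maximal with this property. Put $W'=W+\sum_ia_iF$ and $b_i=(1-p_{W'})a_ip_E$. We must show that the $b_i$ are linearly dependent over $\C$.

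Suppose they are not. We work in the II$_1$ factor $p_EM_m(\cM)p_E$ with its normalized trace. The Gram matrix $G$ of the $b_i$ is bounded below by some $c>0$. Let $e$ be given by local quantization for the elements $b_i^*b_j$, and let $E_0\subset E$ be its range. Let $Z\subset E_0^k$ be the kernel of $(\zeta_i)\mapsto\sum_ib_i\zeta_i$. The matrix $(eb_i^*b_je)_{ij}$ vanishes on $Z$, whence
$$c\,\|p_Z\|_2\leq\|(G\otimes e)p_Z\|_2\leq k\varepsilon\|e\|_2 .$$
The sum $Z_0\subset E_0$ of the $k$ coordinate images of $Z$ thus has dimension at most $k(k\varepsilon/c)^2\dim E_0$. For small $\varepsilon$, a complement $F'$ of $Z_0$ in $E_0$ is non-zero, and it satisfies (i) with $W'$ in place of $W$. Then $F+F'$ satisfies (i) and is strictly larger than $F$, a contradiction.\fin

\hd{I.2. The kernel of a pencil.}

A {\it pencil} is a matrix $B=B_0+\sum_jB_jx_j$ with complex matrices $B_j$. If it has $k$ columns, it can be restricted to any linear subspace of $\C^k$.

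\hd{Lemma 3.} {\it Let $B$ be an $N\times k$ pencil such that the complex matrix $(B_0,\ldots,B_n)$ has rank at least $k+s$, with $s\geq0$. Suppose $\kappa=\dim\ker B(X)>0$. Then the restriction $B'$ of $B$ to some hyperplane of $\C^k$ satisfies}
$$\dim\ker B'(X)\geq\kappa-\frac{kD}{\kappa+s}.$$

\hd{Proof.} We apply Lemma 2 to $E=\ker B(X)$, $W=0$ and the $k$ coordinate rows, and put $v=\dim F$. By (ii), the restriction to the hyperplane defined by $\gamma$ has a kernel of dimension at least $\kappa-kv$. It remains to prove $v(\kappa+s)\leq D$.

By (i) we have $v\leq1$. So $F=e\,\cU$ for a column $e=(e_1,\ldots,e_k)$ over $\cM$ such that $p=e^*e$ is a projection of trace $v$. By (i) again, the row $(e_1,\ldots,e_k)$ is injective on $(p\,\cU)^k$. Hence there are $c_b\in\cU$ with $c_be_b=p$ and $c_be_{b'}=0$ for $b'\neq b$.

Let $f\in M_N(\cM)$ be the projection onto $\ker B(X)^*$. Then $fB(X)=0$ and $\rk f=N-k+\kappa$. Consider the $N\times n$ matrix
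$$T_{aj}=\sum_b(fB_j)_{ab}\otimes e_b .$$
Its rows are relations, because $fB(X)=0$ and $B(X)e=0$ give respectively
$$\sum_jT_{aj}(X_j\otimes1)=-\sum_b(fB_0)_{ab}\otimes e_b=\sum_jT_{aj}(1\otimes X_j).$$
Multiplying each column of $T$ on the right by each $1\otimes c_b$ produces the matrix $(fB_1,\ldots,fB_n)\otimes p$. By Lemma 1, $v\,\rk(fB_1,\ldots,fB_n)\leq D$. Since $fB_0=-\sum_jfB_jX_j$, Sylvester's inequality yields
$$\rk(fB_1,\ldots,fB_n)=\rk\big(f\,(B_0,\ldots,B_n)\big)\geq\rk f+(k+s)-N=\kappa+s.$$\fin

The {\it inner rank} $\rho(A)$ of a matrix $A$ over $\cR$ is the least $r$ such that $A$ is the product of a matrix with $r$ columns and a matrix with $r$ rows. An $N\times N$ matrix is {\it full} if its inner rank is $N$.

\hd{Theorem 1.} {\it a) Every full $N\times N$ pencil $L$ satisfies
$$\frac1N\dim\ker L(X)\leq\sqrt D\leq\sqrt{n-\Delta(X)} .$$

b) For every matrix $A$ over $\cR$ there is a constant $C_A$, independent of $X$, such that}
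$$\rho(A)-C_A\sqrt D\leq\rk A(X)\leq\rho(A).$$

\hd{Demonstration.} a) We show by induction on $k$ that the restriction $B$ of $L$ to any $k$-dimensional subspace has $\kappa=\dim\ker B(X)\leq k\sqrt D$. This is clear for $k=0$. If $(B_0,\ldots,B_n)$ has rank $r$, then $L$ factors through $\cR^{\,r+N-k}$, so $r\geq k$. Suppose $\kappa>k\sqrt D$. Lemma 3 with $s=0$ and the induction hypothesis give $\kappa\leq(k-1)\sqrt D+kD/\kappa\leq k\sqrt D$, which is absurd.

b) The upper bound follows from the definition of $\rho(A)$. For the lower bound we use two facts from [6] chap. 5. The matrix $A$ has a full square submatrix $A'$ of size $\rho(A)$. By Higman's linearization, $A'\oplus I=ULV$ for some identity matrix $I$, some full pencil $L$, and $U,V$ invertible over $\cR$. Then $\dim\ker A'(X)=\dim\ker L(X)$ and a) applies.\fin

\hd{Remark 1.} The construction of a relation from a left and a right kernel comes from [10], where $D=0$ and it is enough to find one non-zero relation. Lemma 2 is what bounds its rank from below.

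\hd{I.3. The dimension of a polynomial.}

Theorem 1 controls one eigenspace at a time. To control them all together we need two more lemmas. We fix $d\geq1$ and put $\ell=\dim\cR_{<d}$. A non-constant polynomial is {\it irreducible} if it is not a product of two non-constant ones. The first lemma gives a bound of order $D$, and no longer $\sqrt D$.

\hd{Lemma 4.} {\it If $P$ is irreducible of degree $d$ and $0\neq Q\in\cR_{<d}$, then}
$$\dim\big(\ker P(X)\cap\ker Q(X)\big)\leq\ell^2D .$$

\hd{Proof.} The map $(g_0,\ldots,g_n)\mapsto g_0+\sum_jx_jg_j$ sends $\cR_{<d}^{\,n+1}$ onto $\cR_{<d+1}$, which has dimension $n\ell+1$. The preimage $\mathcal E$ of $\C P+\C Q$ therefore has dimension $\ell+1$. The equations
$$\eta(g_0)+\sum_jX_j\eta(g_j)=0,\qquad(g_0,\ldots,g_n)\in\mathcal E,$$
in the unknown linear map $\eta:\cR_{<d}\to\cU$ form an $(\ell+1)\times\ell$ pencil. Their solutions are the maps $\eta(g)=g(X)\zeta$ with $P(X)\zeta=Q(X)\zeta=0$.

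Restricting this pencil means requiring that $\eta$ vanish on a linear subspace $K\subset\cR_{<d}$. If $1\in K$, the kernel is zero. Suppose $1\notin K$ and put $m=\dim K$. We claim that
\begin{equation}\label{count}
\dim(\mathcal E\cap K^{n+1})\leq m .
\end{equation}
We may assume $m\geq1$. With $K^+=K+\sum_jx_jK$, the left-hand side equals
$$(n+1)m-\dim K^++\dim\big(K^+\cap(\C P+\C Q)\big).$$
Let $g$ be a non-zero element of $K$ of least degree. The space $\sum_jx_jK$ has dimension $nm$ and its non-zero elements have larger degree than $g$. So $\dim K^+\geq nm+1$. If (\ref{count}) fails, then $P\in K^+$ and $K^+=\C g\oplus\sum_jx_jK$. An induction on the degree gives $K^+\subset\cR g$. Thus $g$ is a factor of $P$ of degree less than $d$, hence a constant. This contradicts $1\notin K$.

The restricted pencil has $k=\ell-m$ columns, and by (\ref{count}) its coefficient matrix has rank at least $k+1$. So Lemma 3 applies with $s=1$ to every restriction whose kernel is non-zero. By induction on $k$, these kernels have dimension at most $(1+\cdots+k)D$.\fin

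\hd{Lemma 5.} {\it Let $E,W\subset\cU$ be subspaces. There are a projection $e\leq p_E$, an element $c\in\cU$ and a linear form $\beta$ on $\cR_{<d}$ with $\beta(1)=1$, such that}
$$\tau(e)\geq3^{-\ell}\dim\big(E/(E\cap W)\big),\qquad cW=0,\qquad c\,g(X)e=\beta(g)e\quad\forall g\in\cR_{<d}.$$

\hd{Proof.} Let $w_1,\ldots,w_{\ell-1}$ be the non-constant words of $\cR_{<d}$, evaluated at $X$. Let $E_0$ be a complement of $E\cap W$ in $E$, and $W_0=W$. We construct decreasing subspaces $E_i$, increasing subspaces $W_i$ and scalars $\beta_i$ with
$$E_i\cap W_i=0,\qquad(w_i-\beta_i)E_i\subset W_i,\qquad\dim E_i\geq\tfrac13\dim E_{i-1}.$$
Apply Lemma 2 to $E_{i-1}$, $W_{i-1}$ and the pair $(1,w_i)$.

If $\dim F\geq\frac13\dim E_{i-1}$, take $E_i=F$, $\beta_i=0$ and $W_i=W_{i-1}+w_iF$.

Otherwise take $W_i=W_{i-1}+F+w_iF$. Then $\dim(E_{i-1}\cap W_i)\leq2\dim F<\frac23\dim E_{i-1}$, and we let $E_i$ be a complement of this intersection in $E_{i-1}$. We have $(\gamma_1+\gamma_2w_i)E_{i-1}\subset W_i$, and $\gamma_2\neq0$ because $E_{i-1}\not\subset W_i$. Take $\beta_i=-\gamma_1/\gamma_2$.

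Finally, let $e$ be the projection onto $E_{\ell-1}$, let $\beta$ take the value $\beta_i$ on the $i$-th word, and let $c$ act as the identity on $E_{\ell-1}$ and as zero on $W_{\ell-1}$.\fin

\medskip
We shall also use the free Bertini theorem of Vol\v ci\v c [15]: {\it if $P\in\cR$ is non-constant and $P-\lambda$ is reducible for infinitely many $\lambda\in\C$, then $P=g\circ Q$ with $Q\in\cR$ and $g$ a polynomial in one variable of degree at least $2$.}

\hd{Theorem 2.} {\it For every non-constant $P\in\cR$ there is a constant $C_P$ such that, for all $X$,
$$\sum_{\lambda\in\C}\big(\dim\ker(P(X)-\lambda)\big)^2\leq C_P\,D .$$
In particular, if $P$ is self-adjoint,
$$1-\delta(P(X))\leq C_P\,\big(n-\Delta(X)\big),$$
and $\Delta$ may be replaced by any of $\delta^\star,\delta^*,\delta,\delta_0$.}

\hd{Demonstration.} a) By Theorem 1 b) we may discard any finite set of values $\lambda$ depending only on $P$. Write $P=g\circ Q$ with $Q$ of least degree. When $g-\lambda$ has simple roots $z$, the space $\ker(P(X)-\lambda)$ is the direct sum of the spaces $\ker(Q(X)-z)$. By the Cauchy--Schwarz inequality, the result for $Q$ implies the result for $P$. By the Bertini theorem, $Q-z$ is irreducible for all but finitely many $z$.

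It is therefore enough to bound $\sum_{i\leq m}\kappa_i^2$ in the following situation: $P$ has degree $d$, the $\lambda_i$ are distinct, each $P-\lambda_i$ is irreducible, and the spaces $E_i=\ker(P(X)-\lambda_i)$ have dimensions $\kappa_1\geq\cdots\geq\kappa_m$.

b) Put $W_0=0$. At step $i$, Lemma 5 applied to $E_i$ and $W_{i-1}$ gives $e_i$, $c_i$ and a linear form $\beta_i$. We put
$$v_i=\tau(e_i),\qquad W_i=W_{i-1}+\cR_{<d}(X)\,e_i\,\cU .$$
The sum of the eigenspaces $E_i$ is direct. Hence for every $r\leq m$
$$\sum_{i\leq r}\kappa_i\leq\dim W_r+\sum_{i\leq r}\dim\big(E_i/(E_i\cap W_{i-1})\big)\leq(\ell+3^\ell)\sum_{i\leq r}v_i .$$
As the $\kappa_i$ decrease, summation by parts gives
\begin{equation}\label{abel}
\sum_i\kappa_i^2\leq(\ell+3^\ell)\sum_iv_i\kappa_i .
\end{equation}

c) Let $f_i$ be the projection onto $\ker(P(X)-\lambda_i)^*$, which has trace $\kappa_i$. By (\ref{tele}), the rows of the matrix $T_{ij}=(f_i\otimes e_i)\,\partial_jP(X)$ are relations.

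Fix $j$ such that some word of degree $d$ in $P$ ends with $x_j$. Write $\partial_jP=\sum_wu_w\otimes w$, where $w$ runs over the words of degree less than $d$. Then $u_1$ has degree $d-1$ and the other $u_w$ have smaller degree. By Lemma 1 the $m\times m$ matrix
$$H_{ik}=T_{ij}\,(1\otimes c_k)=\sum_wf_iu_w(X)\otimes c_kw(X)e_i$$
has rank at most $D$. It is triangular, since $w(X)e_i\in W_{k-1}$ for $i<k$. Its diagonal entries are
$$H_{ii}=f_iQ_i(X)\otimes e_i,\qquad Q_i=\sum_w\beta_i(w)u_w ,$$
and $Q_i\neq0$ because $\beta_i(1)=1$. Lemma 4, applied to $(P-\lambda_i)^*$ and $Q_i^*$, gives $\rk(f_iQ_i(X))\geq\kappa_i-\ell^2D$. The rank of a triangular matrix is at least the sum of the ranks of its diagonal entries, and $\sum_iv_i\leq1$. Therefore
$$D\geq\sum_iv_i(\kappa_i-\ell^2D)\geq\sum_iv_i\kappa_i-\ell^2D .$$
With (\ref{abel}) we obtain $\sum_i\kappa_i^2\leq(\ell+3^\ell)(1+\ell^2)D$. The last assertions follow from (\ref{defect}) and (\ref{chain}).\fin

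\hd{I.4. Critical values.}

In the rest of part I, $P$ is a self-adjoint element of $M_N(\cR)$ of degree at most $d$. The conjecture concerns $N=1$. Constants $C$ depend only on $n$, $P$ and $\varrho$, and may change from line to line. We fix $b$ such that $\|P(x)\|\leq b-1$ whenever all $\|x_j\|\leq\varrho+2$.

A real number $\lambda$ will be called a {\it critical value} of $P$ if there are Hermitian matrices $x_1,\ldots,x_n$ of some size $m$ and a unit vector $\zeta\in\C^N\otimes\C^m$ such that
$$P(x)\zeta=\lambda\zeta,\qquad\langle\zeta,dP(x)[h]\,\zeta\rangle=0\quad\mbox{for all Hermitian }h_1,\ldots,h_n .$$
Here $dP(x)[h]$ is the derivative in the direction $h$, and scalar products are linear in the second variable. The set of critical values is denoted by $\Sigma(P)$.

Let $\mathcal V$ be the finite set of rows of length $N$ with one entry equal to a word of degree at most $d$ and the other entries zero. There are complex matrices $A_j$ indexed by $\mathcal V\times\mathcal V$ such that
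$$\partial_jP=\sum_{v,v'}A_j(v,v')\,v^*\otimes v',\qquad dP(x)[h]=\sum_{j,v,v'}A_j(v,v')\,v(x)^*h_j\,v'(x).$$
To self-adjoint operators $x_j$ on a Hilbert space $\mathcal H$ and a unit vector $\zeta\in\C^N\otimes\mathcal H$ we attach the Gram matrix $a(v,v')=\langle v'(x)\zeta,v(x)\zeta\rangle$.

\hd{Lemma 6.} {\it The set $\Sigma(P)$ is finite. Put $q_0(s)=\prod_{\lambda\in\Sigma(P)}(s-\lambda)$. There is an integer $k\geq1$ such that
$$|q_0(s)|^k\leq C\Big(\|(P(x)-s)\zeta\|^2+\sum_j\|aA_ja\|\Big)$$
for all $\mathcal H$, $x$, $\zeta$ as above with $\|x_j\|\leq\varrho+2$, and all $s\in[-b,b]$.}

\hd{Proof.} Compress the $x_j$ to the span of the vectors $v(x)\zeta$, $v\in\mathcal V$. This does not increase their norms and leaves these vectors unchanged, hence also $a$ and $P(x)\zeta$. After adding a zero block, we may always assume $\mathcal H=\C^m$ with $m=|\mathcal V|$.

Let $\Theta$ be the matrix with columns $v(x)\zeta$. Then $a^{\sf T}=\Theta^*\Theta$ and
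$$\langle\zeta,dP(x)[h]\zeta\rangle=\sum_j\Tr(h_j\Theta A_j^{\sf T}\Theta^*).$$
This vanishes for all $h$ if and only if $aA_ja=0$ for all $j$. So every critical value occurs in size $m$, and $\Sigma(P)$ is the set of critical values of the polynomial function $(x,\zeta)\mapsto\langle\zeta,P(x)\zeta\rangle$ on the product of a real vector space and a sphere. This set is semialgebraic, and it is negligible by Sard's theorem. Hence it is finite.

The sum in parentheses in the statement is a continuous semialgebraic function of $(x,\zeta,s)$ on a compact semialgebraic set, and $q_0(s)=0$ wherever it vanishes. The assertion is then the \L ojasiewicz inequality ([4] corollary 2.6.7).\fin

\hd{Lemma 7.} {\it Let $g$ and $A$ be square complex matrices with $a=\im g=(g-g^*)/2i\geq0$. Then $\|aAa\|^3\leq C'\|gAg\|$, where $C'$ depends only on upper bounds for $\|a\|$ and $\|A\|$.}

\hd{Proof.} For $0<\theta\leq1$ put $r=(g+i\theta)^{-1}$. Then $\|r\|\leq1/\theta$ and
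$$r(a+\theta)r^*=r^*(a+\theta)r=-\im r .$$
So $\|ra\|$ and $\|ar\|$ are at most $(\|a\|/\theta)^{1/2}$. From $a=(ar)g+i\theta ar=g(ra)+i\theta ra$ we get
$$\|aAa\|\leq C''\big(\theta^{-1}\|gAg\|+\theta^{1/2}\big),$$
where we may suppose $C''\geq\|aAa\|>0$. Take $\theta^{1/2}=\|aAa\|/2C''$.\fin

\hd{I.5. The entropy of a polynomial.}

Let $\mu_t$ be the law of $Y_t=P(X(t))$ under $\frac1N\Tr\otimes\tau$, and $\mu=\mu_0$. With the notation of Lemma 6 we put $q=q_0^{3k}$. This real polynomial depends only on $P$ and $\varrho$, and its zero set is $\Sigma(P)$.

\hd{Proposition 1.} {\it For $0<t\leq1$ the measure $\sigma_t=q^2\mu_t$ has a density in $L^3(\mathbb R)$, and}
$$\|\sigma_t\|_3^3\leq C\,(1+\Phi(t)).$$

\hd{Proof.} We fix $t$, evaluate the rows $v$ at $X(t)$, and put $\Lambda=(1+\Phi(t))^{1/2}$. For $z=s+i\eta$ with $|s|\leq b$ and $0<\eta\leq1$, let
$$R=(Y_t-z)^{-1},\qquad G(v,v')=\tau(vRv'^*),\qquad y=(\Tr\otimes\tau)(\im R).$$

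a) Formula (\ref{conj}) applies to $vRv'^*$, first for large $|z|$ by the Neumann series, then in the whole upper half-plane by analytic continuation. Differentiating $R$ contributes $-(GA_jG)(v,v')$. Differentiating $v$ and $v'^*$ contributes a term $(\Tr\otimes\tau)(BR)$, where $B$ is independent of $z$ and $\|B\|\leq C$. So each entry of $GA_jG$ equals $(\Tr\otimes\tau)(\Xi R)$ for some $\Xi$ independent of $z$ with $\|\Xi\|_2\leq C\Lambda$. Conditioning $\Xi$ on $Y_t$, we write this entry as
$$\mathcal C[h](z)=\int\frac{h(\lambda)}{\lambda-z}\,\mu_t(d\lambda),\qquad\|h\|_{L^2(\mu_t)}\leq C\Lambda .$$
Sums over $h$ below run over the finitely many functions obtained in this way.

b) Let $\mathcal H$ be the space of rows of length $N$ over $L^2(W^*(X(t)))$, on which $X(t)$ acts by left multiplication. The matrix $\zeta=y^{-1/2}(\im R)^{1/2}$ is a unit vector of $\C^N\otimes\mathcal H$. Its Gram matrix is $a=\im(G/y)$, and
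$$\|a\|\leq C,\qquad\|(Y_t-s)\zeta\|^2\leq N\eta/y\leq C .$$
Lemmas 6 and 7 give $|q(s)|\leq C(\eta/y)^2+Cy^{-2}\sum_j\|GA_jG\|$. Therefore
\begin{equation}\label{point}
|q(s)|\,y^2\leq C\Big(1+\sum_h|\mathcal C[h](z)|\Big).
\end{equation}

c) Let $\pi_\eta$ be the Poisson kernel and $\varphi=\pi_\eta*\sigma_t$. We have $y=N\pi\,(\pi_\eta*\mu_t)(s)$. Since $q$ is Lipschitz on $[-b,b]$,
$$\varphi(s)\leq C\,(q(s)^2y+1),\qquad\big|q(s)\,\mathcal C[h](z)-\mathcal C[qh](z)\big|\leq C\Lambda .$$
As $q$ is bounded there, (\ref{point}) yields
\begin{equation}\label{phi}
\varphi(s)^2\leq C\Big(\Lambda+\sum_h|\mathcal C[qh](s+i\eta)|\Big),\qquad|s|\leq b .
\end{equation}
By the Cauchy--Schwarz inequality, $|\pi_\eta*(qh\mu_t)|\leq(\pi_\eta*(|h|^2\mu_t))^{1/2}\varphi^{1/2}$. The theorem of M. Riesz on conjugate functions and H\"older's inequality then give
$$\|\mathcal C[qh](\cdot+i\eta)\|_{3/2}\leq C\,\|\pi_\eta*(qh\mu_t)\|_{3/2}\leq C\Lambda\,\|\varphi\|_3^{1/2}.$$
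The support of $\mu_t$ lies in $[-b+1,b-1]$, so the $L^3$ norm of $\varphi$ outside $[-b,b]$ is at most $C$. Taking $L^{3/2}$ norms in (\ref{phi}) we find
$$\|\varphi\|_3^2\leq C\Lambda\,\big(1+\|\varphi\|_3^{1/2}\big).$$
The norm $\|\varphi\|_3$ is finite, so $\|\varphi\|_3^3\leq C\Lambda^2$ uniformly in $\eta$. We let $\eta\to0$.\fin

\hd{Theorem 3.} {\it Suppose $\chi^*(X)>-\infty$, and let $\mu$ be the law of $P(X)$.

a) We have
$$\iint\log^+\frac1{|s-s'|}\;q(s)^2q(s')^2\,\mu(ds)\mu(ds')\leq C\,\big(1+|\chi^*(X)|\big).$$

b) If the spectrum of $P(X)$ contains no critical value of $P$, then $P(X)$ has finite free entropy.

c) If $N=1$ and $P$ is non-constant, then $\mu$ is equivalent to a probability measure of finite free entropy. In particular it vanishes on every Borel set of logarithmic capacity zero.}

\hd{Demonstration.} a) For a polynomial $f$ in one variable and $0<t\leq1$, the trace property and $E_t[S_j]=\sqrt t\,\xi_j(t)$ give
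$$\frac d{dt}\int f\,d\mu_t=\frac1{2N}(\Tr\otimes\tau)\big(f'(Y_t)\,dP(X(t))[\xi(t)]\big).$$
The right-hand side is at most $C\,\Phi(t)^{1/2}\|f'\|_{L^2(\mu_t)}$ in absolute value. For a symmetric polynomial $K$ in two variables, it follows that
\begin{equation}\label{flow}
\Big|\iint K\,d\mu_0d\mu_0-\iint K\,d\mu_1d\mu_1\Big|\leq C\int_0^1\Phi(t)^{1/2}\|f_t'\|_{L^2(\mu_t)}\,dt,
\end{equation}
where $f_t(s)=\int K(s,s')\mu_t(ds')$. Since $\Phi^{1/2}$ is integrable, (\ref{flow}) extends by approximation to symmetric kernels of class $C^1$ on $[-b,b]^2$.

For $0<\eta\leq1$ we choose the non-negative kernel
$$K(s,s')=q(s)^2q(s')^2\,\psi_\eta(s-s'),\qquad\psi_\eta(r)=\log\frac{2b+1}{|r+i\eta|}.$$
Then $f_t=q^2U$ with $U=\psi_\eta*\sigma_t$. Uniformly in $\eta$, H\"older's inequality gives $|U|\leq C\|\sigma_t\|_3$ on $[-b,b]$, and the theorem of M. Riesz gives $\|U'\|_3\leq C\|\sigma_t\|_3$. By Proposition 1,
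$$\|f_t'\|_{L^2(\mu_t)}^2\leq C\Big(\|\sigma_t\|_3^2+\int U'^2\,d\sigma_t\Big)\leq C\big(\|\sigma_t\|_3^2+\|\sigma_t\|_3^3\big)\leq C\,(1+\Phi(t)).$$
Also $\iint K\,d\mu_1d\mu_1=\int U\,d\sigma_1\leq C$, because $\Phi(1)\leq n$. So (\ref{flow}) yields
$$\iint K\,d\mu\,d\mu\leq C\Big(1+\int_0^1\Phi(t)\,dt\Big).$$
The bound $\Phi(t)\geq n/(\varrho^2+t)$, used for $t\geq1$ in the definition of $\chi^*$, gives $\int_0^1\Phi\leq C-2\chi^*(X)$. We conclude by monotone convergence as $\eta\downarrow0$.

b) In this case $q^2$ is bounded below on the support of $\mu$.

c) Since $\Phi$ is integrable at zero, (\ref{defect}) gives $D=0$, and $\mu$ has no atom by Theorem 1. So $\mu(\Sigma(P))=0$, and $\mu$ is equivalent to the normalization of $q^2\mu$. The latter has finite logarithmic energy by a), and such a measure charges no set of capacity zero.\fin

\bigskip
\noindent{\Large\sf II. Examples.}

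\hd{II.1. Free variables and sharpness.} When the $X_j$ are free, $\delta$ and $\chi^*$ are additive ([13], [14]). In the three cases below $X_2,\ldots,X_n$ are free semicircular variables, free from $X_1$. Thus $D\leq n-\Delta(X)\leq1-\delta(X_1)$.

a) Let $X_1$ have a single atom, of mass $\alpha$, at zero, and let $L=x_1I_N$. Then $n-\Delta(X)\leq\alpha^2$ and $\dim\ker L(X)=N\alpha$. So equality holds in Theorem 1 a), for every $N$ and every $\alpha\in[0,1]$.

b) Let $P=g(x_1)$, with $g$ the Chebyshev polynomial of degree $d$. Let $X_1$ be uniformly distributed on the preimage under $g$ of $m$ points of $(-1,1)$. Then $n-\Delta(X)\leq1/(md)$ and $1-\delta(P(X))=1/m$. So the linear dependence in Theorem 2 cannot be improved, and here $C_P\geq d$.

c) Let $X_1$ have the equilibrium distribution of a compact subset of $\mathbb R$ of positive capacity. Then $\chi^*(X)>-\infty$, and for $P=x_1$ the law of $P(X)$ is carried by this set. So no such set can be added to the null sets of Theorem 3 c).

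\hd{II.2. Homogeneous polynomials.} If $P$ is homogeneous of degree $d\geq1$, then $dP(x)[x]$ equals $d$ times $P(x)$, so $\Sigma(P)\subset\{0\}$. When $\chi^*(X)>-\infty$, the law of $P(X)$ has finite logarithmic energy outside every neighbourhood of zero. If moreover $P(X)$ has a bounded inverse, it has finite free entropy.

For $P=x_1^2$ and semicircular $X_1$, the density of $\mu_t$ is of order $s^{-1/2}$ at zero and is not in $L^3$. The factor $q^2$ therefore cannot be removed from Proposition 1.

\hd{II.3. Polynomials without critical value.} Let $g_0=g_0^*,g_1,\ldots,g_r$ be polynomials in $x_2,\ldots,x_n$, and
$$P=g_0+x_1+\sum_{i=1}^rg_i^*\,x_1^{2m_i+1}\,g_i .$$
The derivative in the direction $h=(1,0,\ldots,0)$ is $1+\sum_i(2m_i+1)g_i^*x_1^{2m_i}g_i\geq1$. Hence $\Sigma(P)$ is empty, and the conjecture holds as stated for these polynomials, whose degree is arbitrary. The polynomial $x_1+x_2x_1x_2$ is one of them.

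\hd{II.4. Hermitian pencils.} Let $P=B_0+\sum_jB_jx_j$ with Hermitian $B_j$. Suppose that no non-zero $u\in\C^N$ satisfies $\langle u,B_ju\rangle=0$ for all $j\geq1$. This is the case, for instance, when $B_1,B_2,B_3$ are the Pauli matrices.

Given a unit vector $\zeta\in\C^N\otimes\C^m$, choose $\phi\in\C^m$ with $u=(1\otimes\phi^*)\zeta\neq0$. Then $\langle\zeta,(B_j\otimes\phi\phi^*)\zeta\rangle=\langle u,B_ju\rangle$ is non-zero for some $j$. So there is no critical value, and $\chi^*(X)>-\infty$ implies that $P(X)$ has finite free entropy.

\bigskip
\noindent{\Large\sf III. Closing comments.}

\medskip
\noindent{\it Dimension compared with entropy.} Both quantities are read from the same small perturbation $X+\sqrt t\,S$: the dimension $\delta^\star$ from the lower limit of $t\Phi(t)$, and the entropy from the integral of $\Phi$. An atom is an exact equation. It gives an exact relation, of which only the rank matters, and we may multiply by the unbounded operators $c_i$ at no cost. This is why Theorem 2 has no weight and no dependence on the norm of $X$. Logarithmic energy involves approximate equations, and there our argument needs a lower bound on the size of $\partial P$ along approximate eigenvectors. Lemma 6 supplies it everywhere except at the critical values.

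\medskip
\noindent{\it What is not proved.} Theorem 3 does not establish the conjecture of [5] for all $P$. It shows that the logarithmic energy of $P(X)$ can diverge only at the points of the finite set $\Sigma(P)$, which does not depend on $X$. We make no claim about the unweighted energy at these points. The exponent in $q$ is not explicit, and we have not tried to find the best constant $C_P$.

\bigskip
\begin{center}{\small REFERENCES}\end{center}
{\small\parindent=0pt\parskip=3pt

[1] {\sc Amitsur, S. A.} ``Generalized polynomial identities and pivotal monomials'' {\it Trans. Amer. Math. Soc.} 114, 210-226, (1965).

[2] {\sc Banna, M., Mai, T.} ``H\"older continuity of cumulative distribution functions for noncommutative polynomials under finite free Fisher information'' {\it J. Funct. Anal.} 279, 108710, (2020).

[3] {\sc Biane, P., Capitaine, M., Guionnet, A.} ``Large deviation bounds for matrix Brownian motion'' {\it Invent. Math.} 152, 433-459, (2003).

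[4] {\sc Bochnak, J., Coste, M., Roy, M.-F.} {\it Real Algebraic Geometry}, Springer 1998.

[5] {\sc Charlesworth, I., Shlyakhtenko, D.} ``Free entropy dimension and regularity of non-commutative polynomials'' {\it J. Funct. Anal.} 271, 2274-2292, (2016).

[6] {\sc Cohn, P. M.} {\it Free Ideal Rings and Localization in General Rings}, Cambridge University Press 2006.

[7] {\sc Connes, A., Shlyakhtenko, D.} ``$L^2$-homology for von Neumann algebras'' {\it J. Reine Angew. Math.} 586, 125-168, (2005).

[8] {\sc L\"uck, W.} {\it $L^2$-Invariants: Theory and Applications to Geometry and $K$-Theory}, Springer 2002.

[9] {\sc Mai, T., Speicher, R., Weber, M.} ``Absence of algebraic relations and of zero divisors under the assumption of full non-microstates free entropy dimension'' {\it Adv. Math.} 304, 1080-1107, (2017).

[10] {\sc Mai, T., Speicher, R., Yin, S.} ``The free field: realization via unbounded operators and Atiyah property'' {\it J. Funct. Anal.} 285, 110016, (2023).

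[11] {\sc Popa, S.} ``Classification of amenable subfactors of type II'' {\it Acta Math.} 172, 163-255, (1994).

[12] {\sc Shlyakhtenko, D., Skoufranis, P.} ``Freely independent random variables with non-atomic distributions'' {\it Trans. Amer. Math. Soc.} 367, 6267-6291, (2015).

[13] {\sc Voiculescu, D.} ``The analogues of entropy and of Fisher's information measure in free probability theory, II'' {\it Invent. Math.} 118, 411-440, (1994).

[14] {\sc Voiculescu, D.} ``The analogues of entropy and of Fisher's information measure in free probability theory, V: Noncommutative Hilbert transforms'' {\it Invent. Math.} 132, 189-227, (1998).

[15] {\sc Vol\v ci\v c, J.} ``Free Bertini's theorem and applications'' {\it Proc. Amer. Math. Soc.} 148, 3661-3671, (2020).

}
\end{document}
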